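\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ml}[2]{\mathcal{L}(#1\to#2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Lower Bounds on the Bayesian Risk\\ via a Single Tangent Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esposito, Vandenbroucque and Gastpar bounded the Bayesian risk from below in terms of a small-ball probability and either a $\varphi$-Mutual Information or Sibson's $\alpha$-Mutual Information. This note obtains each of their two main theorems by integrating one tangent line over one event. The argument starts from the definition of a divergence. It uses no variational representation, no Data-Processing Inequality and no H\"older inequality. The hypotheses that $\varphi$ be monotone and strictly convex are not needed, and the same lines give the estimator-independent bounds with no further condition on $\varphi$.
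\end{abstract}

\tableofcontents

\section{Introduction}
This note concerns the smallest expected loss with which a random parameter can be estimated from a noisy observation. The main results of~\cite{EVG}, Theorems~3 and~4 of the arXiv version, bound this loss from below through two quantities:
\begin{enumerate}
\item a divergence between the true joint law $\Pm$ and a law $\Q$ under which the parameter and the estimate are independent;
\item the probability under $\Q$ that the loss is small.
\end{enumerate}
The bound for a general convex $\varphi$ contains the value $\varphi^\star(0)$ of the convex conjugate, and it is proved in~\cite{EVG} by duality. However, $\varphi^\star(0)=-\inf\varphi$ is just the constant that makes $\psi=\varphi+\varphi^\star(0)$ non-negative. A non-negative integrand can be restricted to any event $A$. If $\Pm\ll\Q$ and $\Q(A)>0$, Jensen's inequality on $A$ then gives
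\begin{equation}\label{eq:idea}
D_\varphi(\Pm\|\Q)+\varphi^\star(0)\;\geq\;\int_A\psi\Big(\frac{d\Pm}{d\Q}\Big)\,d\Q\;\geq\;\Q(A)\,\psi\Big(\frac{\Pm(A)}{\Q(A)}\Big).
\end{equation}
Together with Markov's inequality, this is the whole proof. The two halves of \cite[Theorem~4]{EVG} come from the events ``the loss is small'' and ``the loss is large''. The choice $\psi(u)=u^\alpha$ gives \cite[Theorem~3]{EVG}.

\subsection{Overview of the document}
\begin{itemize}
\item Section~\ref{sec:prelim} defines the information measures and proves~\eqref{eq:idea} from scratch, without absolute continuity (Lemma~\ref{lem:tangent}).
\item Section~\ref{sec:main} states the bounds for Sibson's information (Theorem~\ref{thm:sibson}) and for $\varphi$-Mutual Information (Theorem~\ref{thm:phi}).
\item Section~\ref{sec:examples} treats Shannon's Mutual Information, and shows that the theorem of~\cite{EVG} in turn implies Jensen's inequality for increasing, strictly convex functions.
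\item Appendix~\ref{app:comparison} compares the argument with earlier ones. Appendix~\ref{app:proofs} deduces the theorems from the lemma.
\end{itemize}

\subsection{Related Work}
Risk bounds that combine information with small-ball probabilities appear in Xu and Raginsky~\cite{XR} and in Chen, Guntuboyina and Zhang~\cite{CGZ}. The shortest earlier route to the $\varphi$-bound that we know is through the Data-Processing Inequality (DPI). It is due to Esposito, Gastpar and Issa \cite[Theorem~3]{EGI}, and Liu, Fan and G\"und\"uz~\cite{LFG} give a concise version. Esposito~\cite{E26} derives bounds of this kind from a Neyman--Pearson converse followed by the DPI.

Closest in spirit is Baraud~\cite{Baraud}. He applies Jensen's inequality once, to a non-negative convex function, in the case of finitely many equally likely hypotheses and the $0$--$1$ loss. The second step of~\eqref{eq:idea} is the classical log-sum inequality for convex functions \cite[Section~4]{CS}. Auxiliary output laws and randomised tests are standard in converse proofs~\cite{PPV,CGZ,E26}. None of these tools is new here. Our contribution is to show that~\eqref{eq:idea} suffices for the theorems of~\cite{EVG} in full.

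\subsection{Problem Setting}\label{sec:setting}
We write $\Pm(f)=\int f\,d\Pm$, and all maps are measurable. A parameter $W$ and an observation $X$ have joint law $\Pm_{WX}$. An estimator is a map $\phi$, with output $\hat W=\phi(X)$. For a loss $\ell(w,\hat w)\geq0$, the Bayesian risk is
\[
R_B=\inf_\phi\Pm_{W\hat W}(\ell).
\]
For $\rho>0$, the small-ball probabilities are
\[
L_W(\hat W,\rho)=\Pm_W\Pm_{\hat W}(\ell<\rho),\qquad
L_W(\rho)=\sup_{\hat w}\Pm_W\big(\ell(W,\hat w)<\rho\big).
\]
For every estimator $\phi$ and every law $\Q_X$ on the observation space, integrating first over $w$ gives
\begin{equation}\label{eq:ball}
\Pm_W\Q_X(E_\phi)\leq L_W(\rho),\qquad\text{where }E_\phi=\{(w,x):\ell(w,\phi(x))<\rho\}.
\end{equation}

\section{Preliminaries}\label{sec:prelim}
\subsection{Information Measures}
Let $\Pm,\Q$ be probability measures with densities $p,q$ with respect to $\mu=\Pm+\Q$.

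\begin{definition}
For $\varphi:[0,\infty)\to\mathbb R$ convex and bounded below, let
\[
D_\varphi(\Pm\|\Q)=\int q\,\varphi(p/q)\,d\mu,\qquad
I_\varphi(W,\hat W)=D_\varphi(\Pm_{W\hat W}\|\Pm_W\Pm_{\hat W}).
\]
As usual, on $\{q=0\}$ the integrand is $p\,\varphi'(\infty)$, where $\varphi'(\infty)=\lim_{u\to\infty}\varphi(u)/u$ and $0\cdot\infty=0$.
\end{definition}

We do not require $\varphi(1)=0$. For a constant $c$ one has $D_{\varphi+c}=D_\varphi+c$. We write $\varphi^\star(0)=-\inf_{u\geq0}\varphi(u)$, and we define the lower and upper inverses by
\begin{equation}\label{eq:inverse}
\varphi_-^{-1}(y)=\inf\{u\geq0:\varphi(u)\leq y\},\qquad
\varphi_+^{-1}(y)=\sup\{u\geq0:\varphi(u)\leq y\}.
\end{equation}

\begin{definition}
For $\alpha>1$, R\'enyi's divergence is $D_\alpha=\frac1{\alpha-1}\log D_\psi$ with $\psi(u)=u^\alpha$. Sibson's $\alpha$-Mutual Information and Maximal Leakage are
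\[
I_\alpha(W,X)=\inf_{\Q_X}D_\alpha(\Pm_{WX}\|\Pm_W\Q_X),\qquad
\ml WX=\lim_{\alpha\to\infty}I_\alpha(W,X).
\]
\end{definition}

\subsection{A Functional Inequality}
The following lemma is our only tool. For the two theorems, $h$ is the indicator of an event.

\begin{lemma}\label{lem:tangent}
Let $\psi:[0,\infty)\to[0,\infty)$ be convex, and let $0\leq h\leq1$ satisfy $\Q(h)>0$. Then
\[
\Q(h)\,\psi\Big(\frac{\Pm(h)}{\Q(h)}\Big)\leq D_\psi(\Pm\|\Q).
\]
\end{lemma}

\begin{proof}
Put $t=\Pm(h)/\Q(h)$. If $t>0$, let $s$ be the right derivative of $\psi$ at $t$, so that $\psi(u)\geq\psi(t)+s(u-t)$ for all $u\geq0$. Since $\psi\geq0$,
\[
D_\psi(\Pm\|\Q)\geq\int h\,q\,\psi(p/q)\,d\mu\geq\int h\,\big[q\,\psi(t)+s\,(p-tq)\big]\,d\mu=\Q(h)\,\psi(t).
\]
On $\{q=0\}$ the second step uses $s\leq\psi'(\infty)$. If $t=0$, then $p=0$ almost everywhere on $\{h>0\}$, and the same display holds with $s=0$.
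\end{proof}

\section{Main Results: Lower Bounds on the Risk}\label{sec:main}
We work in the setting of Section~\ref{sec:setting}. The information measure in each bound is taken to be finite, since otherwise the bound is vacuous. The first result is \cite[Theorem~3]{EVG}.

\begin{theorem}\label{thm:sibson}
For all $\alpha>1$ and $\rho>0$,
\begin{equation}\label{eq:sibson}
R_B\geq\rho\Big(1-\big(e^{I_\alpha(W,X)}L_W(\rho)\big)^{\frac{\alpha-1}{\alpha}}\Big).
\end{equation}
Moreover, $R_B\geq\sup_{\rho>0}\rho\big(1-e^{\ml WX}L_W(\rho)\big)$.
\end{theorem}

The proof is in Appendix~\ref{app:sibson}. The second result is \cite[Theorem~4]{EVG} with fewer hypotheses.

\begin{theorem}\label{thm:phi}
Let $\varphi:[0,\infty)\to\mathbb R$ be convex with $\varphi^\star(0)<\infty$. Fix an estimator and $\rho>0$, and write $I=I_\varphi(W,\hat W)$ and $L=L_W(\hat W,\rho)$. Then
\begin{align}
\Pm_{W\hat W}(\ell)&\geq\rho\left(1-L\,\varphi_+^{-1}\Big(\frac{I+(1-L)\,\varphi^\star(0)}{L}\Big)\right)&&\text{if }L>0,\label{eq:plus}\\
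\Pm_{W\hat W}(\ell)&\geq\rho\,(1-L)\,\varphi_-^{-1}\Big(\frac{I+L\,\varphi^\star(0)}{1-L}\Big)&&\text{if }L<1.\label{eq:minus}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:phi}.

\begin{remark}[Relation to the original statement]
In~\cite{EVG}, $\varphi$ is strictly convex, \eqref{eq:plus} is stated for non-decreasing $\varphi$, and \eqref{eq:minus} for non-increasing $\varphi$. Our conditions on $L$ and $\varphi^\star(0)$ say only that the argument of the inverse is a real number. The inverse is defined there as $\inf\{u\geq0:\varphi(u)>y\}$.
\begin{itemize}
\item For non-decreasing $\varphi$, this equals $\varphi_+^{-1}(y)$ whenever $\{\varphi\leq y\}$ is non-empty. The proof exhibits a point of that set.
\item For non-increasing $\varphi$, that formula gives $0$ whenever it is finite, and the bound is then trivial. The proof in~\cite{EVG} works with the ordinary inverse of the strictly decreasing function $\varphi$. This agrees with $\varphi_-^{-1}$, so \eqref{eq:minus} is the intended, non-trivial statement.
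\end{itemize}
\end{remark}

To remove the estimator from the right-hand side, \cite{EVG} uses the DPI and asks that the bound be monotone in $I$ and in $L$. Neither step is needed.

\begin{corollary}\label{cor:free}
Let $\varphi$ and $\rho$ be as in Theorem~\ref{thm:phi}. Take any law $\Q_X$ and any $L\in[L_W(\rho),1]$, and put $I=D_\varphi(\Pm_{WX}\|\Pm_W\Q_X)$. Then \eqref{eq:plus} and \eqref{eq:minus} hold with $R_B$ on the left. In particular, one may take $I=I_\varphi(W,X)$.
\end{corollary}

The proof is in Appendix~\ref{app:free}. The choices $\varphi(u)=(u^\alpha-1)/(\alpha-1)$ and $\varphi(u)=(\zeta u-\gamma)_+-(\zeta-\gamma)_+$, with $\alpha>1$, $\zeta>0$ and $\gamma\geq0$, give the Hellinger and Hockey-Stick bounds of \cite[Corollaries~3 and~4]{EVG}.

\section{Examples of application}\label{sec:examples}
\subsection{Shannon's Mutual Information}
The function $u\log u$ is not monotone, so \cite{EVG} handles it by a separate choice of test function. Here it is a special case, by a computation similar to one in~\cite{Baraud}. Suppose that $L=L_W(\rho)\in(0,1)$, and take $\varphi(u)=u\log(2u)-u+\frac12$. Its minimum is $0$, and $I_\varphi(W,X)=I(W;X)+\log2-\frac12$. For $v\geq0$,
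\[
L\,\varphi(v/L)=v\log\frac1L+\varphi(v)-\frac{1-L}{2}\geq v\log\frac1L-\frac12.
\]
Thus $L\,\varphi(v/L)\leq I_\varphi(W,X)$ forces $v\log(1/L)\leq I(W;X)+\log2$. Corollary~\ref{cor:free} now gives the Fano-type bound of~\cite{XR,CGZ}:
\[
R_B\geq\rho\left(1-\frac{I(W;X)+\log2}{\log(1/L_W(\rho))}\right).
\]

\subsection{Additive noise on the circle}\label{sec:circle}
Let $\varphi$ be increasing and strictly convex, so that $\varphi^\star(0)=-\varphi(0)$. Let $Z\geq0$ be any random variable with finite mean $1/a\geq1$ and with $\mathbb E\varphi(Z)<\infty$. Define a probability density $g$ on $[0,1)$ by letting $v\mapsto g(av)$, $0<v<1$, be the quantile function of $Z$, and setting $g=0$ elsewhere.

Take $W$ uniform on $[0,1)$ and $\hat W=X=(W+N)\bmod1$, where $N$ is independent of $W$ with density $g$. Let $\rho=1$, and let the loss be $0$ if $(\hat w-w)\bmod1<a$ and $1$ otherwise. Then $\hat W$ is uniform, and
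\[
\Pm_{W\hat W}(\ell)=0,\qquad L=a,\qquad I=\int_0^1\varphi(g(v))\,dv=a\,\mathbb E\varphi(Z)+(1-a)\varphi(0).
\]
Hence \eqref{eq:plus} reads $0\geq1-a\,\varphi_+^{-1}(\mathbb E\varphi(Z))$, that is,
\[
\varphi(\mathbb EZ)\leq\mathbb E\varphi(Z).
\]
Rescaling removes the restriction $\mathbb EZ\geq1$. So every proof of \cite[Theorem~4]{EVG} also proves Jensen's inequality for increasing, strictly convex functions on $[0,\infty)$. In the other direction, the proof of Lemma~\ref{lem:tangent} is the usual proof of Jensen's inequality, carried out once.

\appendix
\section{Comparison with similar approaches}\label{app:comparison}
\paragraph{Duality.}
The proof of the $\varphi$-bound in~\cite{EVG} inserts a family of test functions into the variational representation of $D_\varphi$. It shows that $\varphi^\star$ is monotone, optimises over the family, and identifies the optimum with $\varphi^{-1}$ by a cited argument. Non-increasing $\varphi$ requires a second family. The Sibson bound is proved separately, from a nested H\"older inequality, the closed form of $I_\alpha$ and the DPI for $I_\alpha$. In Lemma~\ref{lem:tangent} the tangent is placed at $\Pm(h)/\Q(h)$. Its slope therefore cancels, and nothing is left to optimise.

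\paragraph{Data processing.}
With $a=\Pm(A)$ and $b=\Q(A)$, the route of~\cite{EGI,LFG} is
\[
D_\varphi(\Pm\|\Q)\geq b\,\varphi\Big(\frac ab\Big)+(1-b)\,\varphi\Big(\frac{1-a}{1-b}\Big)\geq b\,\varphi\Big(\frac ab\Big)-(1-b)\,\varphi^\star(0).
\]
The Sibson bound is obtained in the same way in~\cite{E26}. This is short once the DPI is granted, but the DPI is where the work is done. Its proof applies Jensen's inequality on $A$ and again on $A^c$, and the second step above then discards what was gained on $A^c$. Shifting $\varphi$ first lets us drop $A^c$ at the outset. This removes one of the two convexity arguments, together with the binary divergence and its boundary cases. The saving is small in absolute terms, since that proof is already short, and Section~\ref{sec:circle} shows that the one remaining convexity argument is part of the theorem itself. For a fixed $\varphi$, keeping the binary divergence gives a sharper bound, though usually an implicit one~\cite{CGZ,LFG,E26}.

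Passing from $\Q(A)$ to $L_W(\rho)$ takes a monotonicity lemma for the binary divergence in~\cite{CGZ}, and a monotonicity condition in~\cite{EVG}. Here it is only a different choice of $h$.

\paragraph{Multiple testing.}
Baraud~\cite{Baraud} also avoids the DPI. He first expresses the optimal success probability through the maximum of the likelihood ratios, and then uses monotonicity to exchange the convex function with this maximum. The first step relies on the uniform prior and the $0$--$1$ loss. Lemma~\ref{lem:tangent} needs neither step, which is why it covers every prior, loss and estimator, and gives \eqref{eq:minus} as well as \eqref{eq:plus}.

\section{Proofs for Section~\ref{sec:main}}\label{app:proofs}
\subsection{Proof of Theorem~\ref{thm:sibson}}\label{app:sibson}
\begin{proof}
Fix $\phi$. Let $\Pm=\Pm_{WX}$ and $\Q=\Pm_W\Q_X$, where $D_\alpha(\Pm\|\Q)<\infty$. Lemma~\ref{lem:tangent} with $\psi(u)=u^\alpha$ and $h=\one_{E_\phi}$ gives
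\[
\Pm(E_\phi)^\alpha\leq\big(e^{D_\alpha(\Pm\|\Q)}\,\Q(E_\phi)\big)^{\alpha-1}.
\]
This also holds if $\Q(E_\phi)=0$, because finite $D_\alpha$ forces $\Pm\ll\Q$. Apply \eqref{eq:ball}, take the infimum over $\Q_X$, and substitute into Markov's inequality $\Pm_{W\hat W}(\ell)\geq\rho\,(1-\Pm(E_\phi))$. This proves \eqref{eq:sibson}. Letting $\alpha\to\infty$ gives the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:phi}}\label{app:phi}
\begin{proof}
Let $\Pm=\Pm_{W\hat W}$, $\Q=\Pm_W\Pm_{\hat W}$ and $h=\one_{\{\ell<\rho\}}$. Then
\begin{equation}\label{eq:facts}
D_\varphi(\Pm\|\Q)=I,\qquad\Q(h)=L,\qquad\ell\geq\rho\,(1-h).
\end{equation}
The function $\psi=\varphi+\varphi^\star(0)$ is non-negative, and $D_\psi(\Pm\|\Q)=I+\varphi^\star(0)$. Lemma~\ref{lem:tangent}, applied to $h$ if $L>0$ and to $1-h$ if $L<1$, gives respectively
\[
\varphi\Big(\frac{\Pm(h)}{L}\Big)\leq\frac{I+(1-L)\,\varphi^\star(0)}{L},\qquad
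\varphi\Big(\frac{1-\Pm(h)}{1-L}\Big)\leq\frac{I+L\,\varphi^\star(0)}{1-L}.
\]
By \eqref{eq:inverse}, $\varphi(t)\leq y$ implies $\varphi_-^{-1}(y)\leq t\leq\varphi_+^{-1}(y)$. Since $\Pm(\ell)\geq\rho\,(1-\Pm(h))$, the first inequality yields \eqref{eq:plus} and the second yields \eqref{eq:minus}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:free}}\label{app:free}
\begin{proof}
Fix $\phi$, and let $\Pm=\Pm_{WX}$ and $\Q=\Pm_W\Q_X$. By \eqref{eq:ball}, $\Q(E_\phi)\leq L\leq1$. So there is $\theta\in[0,1]$ for which $h=\one_{E_\phi}+\theta\,\one_{E_\phi^c}$ has $\Q(h)=L$. Then \eqref{eq:facts} holds with $\ell=\ell(w,\phi(x))$. The preceding proof used only \eqref{eq:facts} and $0\leq h\leq1$, so it applies unchanged. Take the infimum over $\phi$.
\end{proof}

\end{document}
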